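\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title[Runs of sums of two squares]{A short proof of positive density for runs of sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kimmel and Kuperberg proved that a positive proportion of sums of two squares start a run of consecutive sums of two squares made of a block in one residue class mod $q$ and then a block in a second class, the two lengths being prescribed. Their theorem requires $q$ to be odd and squarefree and the classes to be reduced. We give a short proof from textbook sieve results, which uses neither Maynard--Tao weights nor correlations of the representation function. It applies to every modulus and to any two classes that contain sums of two squares.
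\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Each reduced residue class mod $q$ receives its fair share of the primes, and the same is expected of each pattern of reduced classes along strings of consecutive primes; see Lemke Oliver and Soundararajan \cite{LOS} for a precise conjecture. For general $q$, progress has been confined to constant patterns. Shiu \cite{Shiu} proved that every constant pattern occurs infinitely often, and Maynard \cite{MayDense} proved that it occurs with positive density.

More can be said about sums of two squares. Write $\E=\{E_1<E_2<\cdots\}$ for the set of positive integers of the form $u^2+v^2$, and $N(x)$ for the number of its elements up to $x$. Landau \cite{Landau} showed that $N(x)\asymp x/\sqrt{\log x}$. A class $a$ mod $q$ is called \emph{$\E$-admissible} if $u^2+v^2\equiv a \pmod q$ is soluble, or equivalently if the class contains an element of $\E$. For a tuple $\mathbf a=[a_1,\dots,a_M]$ of such classes, put
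\[
N(x;q,\mathbf a):=\#\{E_n\le x: E_{n+i-1}\equiv a_i \ (\mathrm{mod}\ q)\text{ for } 1\le i\le M\}.
\]
It is expected that $N(x;q,\mathbf a)\gg N(x)$ in all cases. David, Devin, Nam and Schlitt \cite{DDNS} derive finer predictions from the $k$-tuples conjecture of Freiberg, Kurlberg and Rosenzweig \cite{FKR}. That conjecture remains open, and Freiberg \cite{Freiberg} describes its present state.

Kimmel and Kuperberg \cite{KK1} showed that all patterns of length three occur infinitely often. They showed the same for patterns made of two constant blocks, provided that $q$ is odd and squarefree and the classes are reduced. In \cite[Theorem 1]{KK2} they proved that these two-block patterns have positive density. The purpose of this paper is to give a much shorter proof of that result, in the following form.

\begin{theorem}\label{thm:main}
Let $q\ge1$ be any integer, let $\tilde a_1,\tilde a_2$ be $\E$-admissible classes mod $q$, and let $1\le M_1\le M$. Let $\mathbf a$ consist of $M_1$ copies of $\tilde a_1$ followed by $M-M_1$ copies of $\tilde a_2$. Then $N(x;q,\mathbf a)\gg_{q,M} N(x)$ for all sufficiently large $x$.
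\end{theorem}

\begin{remark}
Modulo an odd prime $p$, the sets $\{u^2\}$ and $\{a-v^2\}$ have $(p+1)/2$ elements each, so they meet. Hence every class to an odd squarefree modulus is $\E$-admissible, and Theorem \ref{thm:main} contains \cite[Theorem 1]{KK2}. It also gives the extensions to other moduli and to non-reduced classes that are raised in the remark following that theorem.
\end{remark}

We keep the outer frame of \cite{KK2}, which comes from Maynard \cite{MayDense}. One places a tuple of linear forms in a window of length a small multiple of $\sqrt{\log x}$, with the forms in the class $\tilde a_1$ to the left of those in the class $\tilde a_2$. One shows that both groups, or \emph{bins}, often contain many sums of two squares while the rest of the window contains none, and then one sums over the tuples. The difficulty is to fill the bins simultaneously. Following McGrath \cite{McGrath}, the proof in \cite{KK2} does this by computing a variance with Maynard--Tao weights. Since the pair correlations of $\E$ are unknown, it replaces the indicator function of $\E$ by Hooley's $\rho$-function, and it then needs asymptotic formulas in progressions for $r_2(n)$, $r_2(n)^2$ and $r_2(n)r_2(n+h)$, where $r_2$ is the representation function.

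Two observations make all of this unnecessary. The first is that the problem needs no sieve weights. Suppose that we simply discard every $n$ for which one of our $K$ forms has a prime factor $p\equiv3\pmod 4$ below $x^{1/s}$. The fundamental lemma controls what remains once $s$ is a large constant times $K$. On the remaining set, each form is free of all prime factors $p\equiv 3\pmod 4$ with probability about $\delta$, where $\delta\asymp s^{-1/2}$. So on average $\gg\sqrt K$ of the forms are sums of two squares. This is the order of magnitude that Maynard \cite{MaySquares} obtained with weights.

The second is that an upper bound for pairs is enough. The large sieve bounds the probability that two given forms both succeed by roughly $\frac\pi2\delta^2$. By the second moment method, a large bin is then well filled with probability at least roughly $2/\pi$. Because $2/\pi>1/2$, two bins are well filled at the same time with positive probability.

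The idea of reaching two bins through a sieve upper bound for pairs is due to Banks, Freiberg and Maynard \cite{BFM}, and was sharpened by Pintz \cite{Pintz} and Merikoski \cite{Merikoski}. For primes the upper bound loses a factor larger than $2$, so there one must offer more than two bins and cannot choose which two are reached. Sieve upper bounds for pairs of sums of two squares go back to Rieger \cite{Rieger}. What matters here is that the loss is smaller than $2$. Our argument does not recover McGrath's theorem on arbitrarily many bins, which Theorem \ref{thm:main} does not require.

Apart from the estimates of Mertens and Landau, we quote four standard results: the fundamental lemma, the large sieve, the Bombieri--Vinogradov theorem (any positive level of distribution would do), and Wirsing's formula for logarithmic means. No result of \cite{KK2}, \cite{McGrath} or \cite{MayDense} is used. Section \ref{sec:main} states four sieve estimates and deduces Theorem \ref{thm:main} from them. Section \ref{sec:sieve} proves the estimates, and Section \ref{sec:singular} supplies an elementary bound for an average of local factors.

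\section{The sieve estimates and the proof of the main theorem}\label{sec:main}

\subsection{Sieve setup}

Fix $\alpha,\beta\in\E$ with $\alpha\equiv\tilde a_1$ and $\beta\equiv\tilde a_2\pmod q$. Let $k\ge1$ be an integer, to be chosen in terms of $M$, and let $x$ be a large integer. Put
\begin{equation}\label{eq:parameters}
K:=2k,\qquad s:=10^4K,\qquad z:=x^{1/s},\qquad \delta:=2\sqrt{\frac{e^\gamma}{\pi s}},
\end{equation}
where $\gamma$ is Euler's constant. By Mertens' theorem we can fix $D_0\ge 2(K+1)$, depending only on $K$, such that
\begin{equation}\label{eq:dimension}
\prod_{\substack{y\le p<y'\\ p>D_0}}\Big(1-\frac{K+1}{p}\Big)^{-1}\le 2\Big(\frac{\log y'}{\log y}\Big)^{K+1}\qquad(2\le y<y').
\end{equation}
Define the constants
\[
W:=4q\alpha\beta\prod_{p\le D_0}p,\qquad Q:=W^2 .
\]
For $j\in\{1,3\}$, let $\cP_j$ be the set of primes $p\equiv j\pmod 4$ not dividing $W$, and let $\cN_j$ be the set of positive integers all of whose prime factors lie in $\cP_j$. Then $\cN_1\subset\E$. We shall sift by the prime factors of
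\[
P:=\prod_{p\in\cP_3,\ p<z}p .
\]
Let $\cR$ be the set of positive integers that no prime $p\mid P$ divides exactly once. A prime $p\equiv 3\pmod 4$ divides a sum of two squares to an even power, so $\E\subset\cR$.

The two bins are $B_1:=\{1,\dots,k\}$ and $B_2:=\{k+1,\dots,K\}$. Set $c_i:=\alpha$ for $i\in B_1$ and $c_i:=\beta$ for $i\in B_2$. For a constant $0<\eta\le1$, to be chosen later, let $H:=\lfloor\eta\sqrt{\log x}\rfloor$ and
\[
\cB:=\{\mathbf b\in\mathbb Z^K: 0\le b_1<\dots<b_K<H\}.
\]
To each $\mathbf b\in\cB$ we attach shifts and linear forms
\[
h_i:=Qb_i+c_i,\qquad \ell_i(n):=\frac{Qn+h_i}{c_i}=\frac{Q}{c_i}(n+b_i)+1\qquad(1\le i\le K).
\]
Thus $1\le h_1<\dots<h_K\le QH$, and $\ell_i(n)\equiv1\pmod W$. The integer $Qn+h_i$ lies in the class $\tilde a_1$ mod $q$ if $i\in B_1$, and in the class $\tilde a_2$ if $i\in B_2$. Finally, define
\[
\Omega:=\{1\le n\le x:(\ell_1(n)\cdots\ell_K(n),P)=1\},\qquad I_i(n):=\mathbf 1_{\cN_1}(\ell_i(n)).
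\]
Since $\E$ is closed under multiplication, $I_i(n)=1$ implies that $Qn+h_i\in\E$.

\subsection{Conventions and notation}

The letters $p$ and $p'$ denote primes, $\tau_K$ is the $K$-fold divisor function, and $\tau=\tau_2$. Asymptotic notation refers to $x\to\infty$. Implied constants and $o(1)$ terms may depend on $k$ and $W$. They are uniform in all other parameters, and in particular in $\mathbf b$ and $\eta$, unless a subscript says otherwise.

Put $\Pi_j(y):=\prod_{p\in\cP_j,\,p<y}(1-1/p)^{-1}$. By Mertens' theorem for the progressions mod $4$, $\Pi_j(y)$ is asymptotic to a positive constant times $\sqrt{\log y}$. Together with the usual Mertens product, this gives, for fixed $\theta>0$,
\begin{equation}\label{eq:mertens}
\Pi_j(x^\theta)\sim\sqrt{\theta s}\;\Pi_j(z),\qquad \frac{W}{\phi(W)}\Pi_1(z)\Pi_3(z)\sim\frac{e^\gamma\log x}{s}.
\end{equation}

If $p\nmid W$, then $p\mid\ell_i(n)$ exactly when $Qn\equiv-h_i\pmod p$. So the number $\omega(p)$ of roots of $\ell_1\cdots\ell_K$ mod $p$ is the number of distinct classes $h_i$ mod $p$, and $1\le\omega(p)\le K<p/2$. The expected density of $\Omega$ is
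\begin{equation}\label{eq:V}
V=V(\mathbf b):=\prod_{p\mid P}\Big(1-\frac{\omega(p)}p\Big)\ge\prod_{p\mid P}\Big(1-\frac Kp\Big)\gg(\log x)^{-K/2}.
\end{equation}
We write $\mathcal G:=\{1,\dots,QH\}\setminus\{h_1,\dots,h_K\}$ for the set of unused shifts, and for $h\in\mathcal G$ we put $\Delta_h:=\prod_{i=1}^K|h-h_i|$.

\subsection{Statement of the sieve theorem}

\begin{theorem}\label{thm:sieve}
If $x$ is large enough in terms of $k$ and $W$, then the following hold for every $\mathbf b\in\cB$.
\begin{enumerate}
\item[a)] We have
\[S_1:=\#\Omega\le1.01\,xV.\]
\item[b)] For $1\le i\le K$,
\[S_2^{(i)}:=\sum_{n\in\Omega}I_i(n)\ge0.98\,\delta xV.\]
\item[c)] For $1\le i,j\le K$ with $i\ne j$,
\[S_3^{(i,j)}:=\sum_{n\in\Omega}I_i(n)I_j(n)\le1.7\,\delta^2xV.\]
\item[d)] For $h\in\mathcal G$,
\[S_4^{(h)}:=\#\{n\in\Omega:Qn+h\in\cR\}\ll\frac{\Delta_h}{\phi(\Delta_h)}\cdot\frac{xV}{\sqrt{\log x}}.\]
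\end{enumerate}
\end{theorem}

Part d) will be summed over $h$ by means of the next lemma, whose proof is in Section \ref{sec:singular}.

\begin{lemma}\label{lem:average}
For every $\mathbf b\in\cB$ we have $\sum_{h\in\mathcal G}\Delta_h/\phi(\Delta_h)\ll H$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

Put $u:=k\delta$. By \eqref{eq:parameters}, $u$ is a positive absolute constant times $\sqrt k$, so we may fix $k$ with $u\ge202M$. This also fixes $W$.

\emph{Filling both bins.} Fix $\mathbf b\in\cB$, and let $Y_r(n):=\sum_{i\in B_r}I_i(n)$ for $r=1,2$. Every integer $Y\ge0$ satisfies
\begin{equation}\label{eq:quadratic}
4u^2\,\mathbf 1_{Y\ge M}\ \ge\ 4u(Y-M)-Y(Y-1).
\end{equation}
Indeed, the right side is negative if $Y<M$, and if $Y\ge M$ it is at most $4u(Y-M)-(Y-M)^2\le4u^2$. Take $Y=Y_r(n)$ in \eqref{eq:quadratic} and sum over $n\in\Omega$. Parts a), b) and c) of Theorem \ref{thm:sieve} give
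\begin{align*}
4u^2\,\#\{n\in\Omega:Y_r(n)\ge M\}
&\ge4u\sum_{i\in B_r}S_2^{(i)}-4uMS_1-\sum_{\substack{i,j\in B_r\\ i\ne j}}S_3^{(i,j)}\\
&\ge(3.92u^2-4.04uM-1.7u^2)\,xV\ \ge\ 2.2u^2xV.
\end{align*}
So each of the conditions $Y_1(n)\ge M$ and $Y_2(n)\ge M$ holds for at least $0.55xV$ elements of $\Omega$. Since $\#\Omega\le1.01xV$, both hold for at least $0.09xV$ elements.

\emph{Emptying the rest of the window.} Part d) and Lemma \ref{lem:average} give $\sum_{h\in\mathcal G}S_4^{(h)}\ll\eta xV$. Fix $\eta$, depending only on $k$ and $W$, so small that this sum is at most $0.04xV$. Call $n$ \emph{good for} $\mathbf b$ if
\[
n\in\Omega,\qquad Y_1(n)\ge M,\qquad Y_2(n)\ge M,\qquad Qn+h\notin\cR\ \text{ for all }h\in\mathcal G.
\]
Then at least $0.05\,xV(\mathbf b)$ integers $n$ are good for $\mathbf b$.

Let $n$ be good for $\mathbf b$, and consider the window $J_n:=(Qn,Qn+QH]$. The integers $Qn+h_i$ are coprime to $P$, so they lie in $\cR$, and hence
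\begin{equation}\label{eq:window}
J_n\cap\cR=\{Qn+h_1,\dots,Qn+h_K\}.
\end{equation}
As $\E\subset\cR$, every sum of two squares in $J_n$ is one of the $Qn+h_i$. In increasing order, the elements of $J_n\cap\E$ therefore consist of at least $M$ integers in the class $\tilde a_1$ followed by at least $M$ integers in the class $\tilde a_2$. The last $M_1$ of the former and the first $M-M_1$ of the latter are consecutive elements of $\E$ with pattern $\mathbf a$.

\emph{Summing over tuples.} The left side of \eqref{eq:window} does not depend on $\mathbf b$, and the right side determines $\mathbf b$. So no $n$ is good for two tuples. By \eqref{eq:V}, the number of $n\le x$ for which $J_n$ contains an occurrence of $\mathbf a$ is at least
\[
\sum_{\mathbf b\in\cB}0.05\,xV(\mathbf b)\gg\binom HK\frac{x}{(\log x)^{K/2}}\gg_\eta x .
\]
These windows lie in $[1,2Qx]$, and any one integer belongs to at most $H$ of them. Hence
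\[
N(2Qx;q,\mathbf a)\gg_\eta\frac xH\ge\frac{x}{\sqrt{\log x}}
\]
for all large integers $x$. The constants $k$, $W$ and $\eta$ depend only on $q$, $M$ and the two classes, and there are finitely many pairs of classes. Since $N(\,\cdot\,;q,\mathbf a)$ is nondecreasing, Theorem \ref{thm:main} follows from Landau's estimate for $N(x)$. \qed

\section{Proofs of the sieve estimates}\label{sec:sieve}

We first state the four quoted results, and then prove the parts of Theorem \ref{thm:sieve} in order. The tuple $\mathbf b\in\cB$ is fixed throughout.

\subsection{Auxiliary lemmas}

\begin{lemma}[Fundamental lemma, {\cite[Lemma 6.8 and Theorem 6.9]{FI}}]\label{lem:FL}
Let $w(n)\ge0$ be finitely supported weights. For each $p\mid P$ let $\cA_p$ be a set of integers, and for $d\mid P$ let $\cA_d:=\bigcap_{p\mid d}\cA_p$, with $\cA_1:=\mathbb Z$. Write
\[\sum_{n\in\cA_d}w(n)=g(d)X+r_d,\]
where $X>0$ and $g$ is multiplicative with $0\le g(p)<1$. Suppose that, for some $\kappa>0$ and $C>1$,
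\[
\prod_{p\mid P,\ y\le p<y'}(1-g(p))^{-1}\le C\Big(\frac{\log y'}{\log y}\Big)^\kappa\qquad(2\le y<y').
\]
If $D=z^\sigma$ with $\sigma\ge9\kappa+1$, then the total weight of the integers lying in no $\cA_p$ is
\[
\big(1+\theta_1C^{10}e^{9\kappa+1-\sigma}\big)X\prod_{p\mid P}(1-g(p))+\theta_2\sum_{d\mid P,\ d\le D}|r_d|
\]
for some $\theta_1,\theta_2\in[-1,1]$.
\end{lemma}

The lemma is usually phrased with $\cA_p$ the set of multiples of $p$. To pass to that form, replace $n$ by the product of the primes $p\mid P$ with $n\in\cA_p$.

In each application we shall have $g(p)\le(K+1)/p$. By \eqref{eq:dimension} we may then take $\kappa=K+1$ and $C=2$. We always choose $D:=x^{1/400}$, so that $\sigma=25K\ge 9\kappa+1$ and
\begin{equation}\label{eq:FLerror}
C^{10}e^{9\kappa+1-\sigma}=2^{10}e^{10-16K}<0.001.
\end{equation}

\begin{lemma}[Large sieve, {\cite[Theorem 7.14]{IK}}]\label{lem:LS}
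Let $R\ge1$. If a subset of $\{1,\dots,x\}$ avoids $\nu(p)<p$ residue classes modulo each prime $p\le R$, then it has at most $(x+R^2)/G$ elements, where
\[
G:=\sum_{d\le R}\mu^2(d)\prod_{p\mid d}\frac{\nu(p)}{p-\nu(p)}.
\]
\end{lemma}

\begin{lemma}[Bombieri--Vinogradov]\label{lem:BV}
Let
\[
\mathcal E(y;r):=\max_{0\le t\le y}\ \max_{(a,r)=1}\Big|\sum_{\substack{p\le t\\ p\equiv a\ (\mathrm{mod}\ r)}}\log p-\frac t{\phi(r)}\Big|.
\]
For any fixed $L>0$ and all $y\ge2$, we have $\sum_{r\le y^{1/3}}\tau_K(r)\mathcal E(y;r)\ll_L y(\log y)^{-L}$.
\end{lemma}

Without the factor $\tau_K(r)$, this is a weak form of the theorem in \cite[Chapter 28]{Davenport}. The factor is inserted by the Cauchy--Schwarz inequality, using the trivial bounds $\mathcal E(y;r)\ll(y\log y)/r$ for $r\le y$ and $\sum_{r\le y}\tau_K(r)^2/r\ll(\log y)^{K^2}$.

\begin{lemma}[Wirsing, {\cite[Theorem 1.1]{IK}}]\label{lem:Wirsing}
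As $y\to\infty$,
\[
\sum_{\substack{m\le y\\ m\in\cN_1}}\frac1m\sim\frac{2e^{-\gamma/2}}{\sqrt\pi}\,\Pi_1(y),
\qquad
\sum_{\substack{m\le y\\ m\in\cN_3}}\frac{\tau(m)}m\sim e^{-\gamma}\,\Pi_3(y)^2 .
\]
\end{lemma}

These are two instances of the formula
\[
\sum_{m\le y}\frac{f(m)}m\sim\frac{e^{-\gamma\kappa}}{\Gamma(\kappa+1)}\prod_{p<y}\sum_{a\ge0}\frac{f(p^a)}{p^a},
\quad\text{where}\quad\sum_{p\le y}\frac{f(p)\log p}p=\kappa\log y+O(1).
\]
The first has $f=\mathbf 1_{\cN_1}$ and $\kappa=1/2$, and the second has $f=\tau\mathbf 1_{\cN_3}$ and $\kappa=1$.

\subsection{Estimating \texorpdfstring{$S_1$}{S1}}

Apply Lemma \ref{lem:FL} with $w$ the indicator function of $\{1,\dots,x\}$ and with $\cA_p=\{n:p\mid\ell_1(n)\cdots\ell_K(n)\}$. Here $X=x$, $g(p)=\omega(p)/p$ and $|r_d|\le d$. By \eqref{eq:FLerror} we get $S_1\le1.001xV+D^2$, and $D^2=o(xV)$ by \eqref{eq:V}. This proves a).

\subsection{Estimating \texorpdfstring{$S_2^{(i)}$}{S2}}

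We use Chebyshev's device of splitting off one prime factor with a logarithmic weight. For $m\in\cN_1$ with $m\le x^{0.99}$, define
\[
w_m(n):=\begin{cases}\log p'&\text{if $1\le n\le x$ and $\ell_i(n)=mp'$ with $p'$ prime,}\\0&\text{otherwise.}\end{cases}
\]
Since $\ell_i(n)\equiv1\pmod W$ and $m\equiv1\pmod4$, such a prime $p'$ lies in $\cP_1$. So $w_m(n)\ne0$ implies $I_i(n)=1$. For a given $n$, different values of $m$ give different prime factors $p'$ of $\ell_i(n)$, and $\ell_i(n)\le2Qx$. Therefore $\sum_mw_m(n)\le I_i(n)\log(2Qx)$, and
\begin{equation}\label{eq:chebyshev}
S_2^{(i)}\log(2Qx)\ge\sum_{\substack{m\le x^{0.99}\\ m\in\cN_1}}\ \sum_{n\in\Omega}w_m(n).
\end{equation}

Fix $m$. We apply Lemma \ref{lem:FL} to the weights $w_m$, with
\[
\cA_p=\{n:p\mid\ell_1(n)\cdots\ell_K(n),\ p\nmid\ell_i(n)\}.
\]
On the support of $w_m$ no prime $p\mid P$ divides $\ell_i(n)$, so the weight that survives is exactly $\sum_{n\in\Omega}w_m(n)$.

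Let $A:=Q/c_i$ be the leading coefficient of $\ell_i$; it has the same prime factors as $W$. Put $y:=\ell_i(x)/m$, so that $y\asymp x/m$ and $y\ge x^{0.01}$. For $d\mid P$, the set $\cA_d$ is a union of $\prod_{p\mid d}(\omega(p)-1)\le\tau_K(d)$ classes mod $d$. As $n\in[1,x]$ runs through one of these, $\ell_i(n)$ runs through the integers of $(\ell_i(0),\ell_i(x)]$ in one reduced class mod $Ad$. Moreover $(m,Ad)=1$, because $m\in\cN_1$ and $d\in\cN_3$. So $p'$ runs through the primes of $(y-Ax/m,\,y]$ in one reduced class mod $Ad$, and these have total weight
\[
\frac{Ax}{m\,\phi(Ad)}+O(\mathcal E(y;Ad))=\frac W{\phi(W)}\cdot\frac{x}{m\,\phi(d)}+O(\mathcal E(y;Ad)).
\]
We may therefore take
\[
X=\frac W{\phi(W)}\cdot\frac xm,\qquad g(p)=\frac{\omega(p)-1}{p-1}\le\frac Kp,\qquad r_d\ll\tau_K(d)\,\mathcal E(y;Ad).
\]
Since $1-g(p)=(1-\omega(p)/p)(1-1/p)^{-1}$, we have $\prod_{p\mid P}(1-g(p))=V\Pi_3(z)$. For large $x$ we have $AD\le x^{1/300}\le y^{1/3}$, so Lemma \ref{lem:BV} and \eqref{eq:V} give
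\[
\sum_{d\mid P,\ d\le D}|r_d|\ll\frac{x}{m(\log x)^{K}}=o(XV),
\]
uniformly in $m$. By Lemma \ref{lem:FL} and \eqref{eq:FLerror}, it follows that for large $x$
\[
\sum_{n\in\Omega}w_m(n)\ge0.99\,\frac W{\phi(W)}\,\Pi_3(z)\,\frac{xV}m .
\]

We insert this in \eqref{eq:chebyshev} and sum over $m$ by Lemma \ref{lem:Wirsing} and \eqref{eq:mertens}:
\begin{align*}
S_2^{(i)}\log(2Qx)&\ge(0.99-o(1))\,xV\,\frac W{\phi(W)}\,\Pi_3(z)\cdot\frac{2e^{-\gamma/2}}{\sqrt\pi}\sqrt{0.99s}\;\Pi_1(z)\\
&=(0.99^{3/2}-o(1))\,\delta xV\log x .
\end{align*}
As $0.99^{3/2}>0.985$, this proves b).

\subsection{Estimating \texorpdfstring{$S_3^{(i,j)}$}{S3}}

The integers counted by $S_3^{(i,j)}$ avoid $\omega(p)$ classes modulo each $p\mid P$. For $p\in\cP_3$ with $p\ge z$, they avoid the roots of $\ell_i$ and $\ell_j$ mod $p$, which are distinct because $0<|h_i-h_j|<QH<z$. Apply Lemma \ref{lem:LS} with these classes, with $\nu(p)=0$ for $p\notin\cP_3$, and with $R=x^{0.49}$. This gives
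\begin{equation}\label{eq:pairs}
S_3^{(i,j)}\le\frac{x+x^{0.98}}{G_1G_2},
\end{equation}
where
\[
G_1:=\sum_{\substack{d\mid P\\ d\le x^{0.01}}}\ \prod_{p\mid d}\frac{\omega(p)}{p-\omega(p)},\qquad
G_2:=\sum_{\substack{d\in\cN_3,\ (d,P)=1\\ d\le x^{0.48}}}\mu^2(d)\prod_{p\mid d}\frac2{p-2},
\]
since multiplying out $G_1G_2$ produces distinct terms of $G$.

To bound $G_1$, form a random divisor $d$ of $P$ by including each prime $p\mid P$ independently with probability $\omega(p)/p$. A given $d$ occurs with probability $V\prod_{p\mid d}\omega(p)/(p-\omega(p))$, so $VG_1$ is the probability that $d\le x^{0.01}$. For large $x$, the mean of $\log d$ is
\[
\sum_{p\mid P}\frac{\omega(p)\log p}p\le K\log z=10^{-4}\log x .
\]
Markov's inequality now gives $VG_1\ge0.99$.

To bound $G_2$, note that $2/(p-2)=\sum_{a\ge1}2^a/p^a\ge\sum_{a\ge1}\tau(p^a)/p^a$. Grouping integers according to the product of their distinct prime factors, we get
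\[
G_2\ge\sum_{\substack{m\in\cN_3,\ (m,P)=1\\ m\le x^{0.48}}}\frac{\tau(m)}m\ge\frac1{\Pi_3(z)^2}\sum_{\substack{m\in\cN_3\\ m\le x^{0.48}}}\frac{\tau(m)}m .
\]
The second inequality holds because $\Pi_3(z)^2$ is the sum of $\tau(m)/m$ over all $m$ composed of primes dividing $P$. By Lemma \ref{lem:Wirsing}, \eqref{eq:mertens} and \eqref{eq:parameters}, the right side tends to
\[
0.48\,e^{-\gamma}s=\frac{1.92}{\pi\delta^2}.
\]
Thus \eqref{eq:pairs} becomes
\[
S_3^{(i,j)}\le\Big(\frac{\pi}{0.99\cdot1.92}+o(1)\Big)\delta^2xV .
\]
The fraction is less than $1.66$, which proves c).

\subsection{Estimating \texorpdfstring{$S_4^{(h)}$}{S4}}

For $p\mid P$, let $\cA_p$ consist of the $n$ with $p\mid\ell_1(n)\cdots\ell_K(n)$, together with, if $p\nmid\Delta_h$, the $n$ for which $p$ divides $Qn+h$ exactly once. An integer counted by $S_4^{(h)}$ lies in no $\cA_p$. The two conditions are disjoint when $p\nmid\Delta_h$, so $\cA_p$ is a union of classes mod $p^2$ with density
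\[
g(p)=\frac{\omega(p)}p+\Big(\frac1p-\frac1{p^2}\Big)\mathbf 1_{p\nmid\Delta_h}\le\frac{K+1}p .
\]
Apply Lemma \ref{lem:FL} to the indicator function of $\{1,\dots,x\}$, with $X=x$ and $|r_d|\le d^2$. Using $1-a-b\le(1-a)(1-b)$ for $a,b\ge0$, we obtain
\[
S_4^{(h)}\le1.001\,xV\prod_{p\mid P,\ p\nmid\Delta_h}\Big(1-\frac1p+\frac1{p^2}\Big)+D^3
\ll\frac{\Delta_h}{\phi(\Delta_h)}\cdot\frac{xV}{\Pi_3(z)}+D^3 .
\]
Here $\Pi_3(z)\gg\sqrt{\log x}$, and $D^3$ is negligible by \eqref{eq:V}. This proves d), and with it Theorem \ref{thm:sieve}. \qed

\section{A singular series estimate}\label{sec:singular}

The factor $\Delta_h/\phi(\Delta_h)$ bounds the change in the singular series when the shift $h$ is added to the tuple. Its average over $h$ can be bounded for each tuple separately.

\begin{proof}[Proof of Lemma \ref{lem:average}]
Put $\psi(t):=t/\phi(t)$. Then $\psi(t)^K=\sum_{d\mid t}f(d)$, where $f$ is multiplicative, is supported on squarefree integers, and satisfies $0\le f(p)=(1-1/p)^{-K}-1\ll1/p$. Hence
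\[
\sum_{t\le T}\psi(t)^K\le T\prod_p\Big(1+\frac{f(p)}p\Big)\ll T .
\]
For $h\in\mathcal G$ we have
\[
\psi(\Delta_h)\le\prod_{i=1}^K\psi(|h-h_i|)\le\sum_{i=1}^K\psi(|h-h_i|)^K .
\]
For each $i$, the numbers $|h-h_i|$ with $h\in\mathcal G$ lie in $[1,QH]$ and take each value at most twice. Therefore
\[
\sum_{h\in\mathcal G}\psi(\Delta_h)\le2K\sum_{t\le QH}\psi(t)^K\ll H. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM} W. D. Banks, T. Freiberg and J. Maynard, \emph{On limit points of the sequence of normalized prime gaps}, Proc. Lond. Math. Soc. (3) \textbf{113} (2016), 515--539.

\bibitem{Davenport} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Grad. Texts in Math. 74, Springer, 2000.

\bibitem{DDNS} C. David, L. Devin, J. Nam and J. Schlitt, \emph{Lemke Oliver and Soundararajan bias for consecutive sums of two squares}, Math. Ann. \textbf{384} (2022); arXiv:2105.05048.

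\bibitem{Freiberg} T. Freiberg, \emph{On the $k$-tuples conjecture for sums of two squares}, preprint, arXiv:2612.49952.

\bibitem{FKR} T. Freiberg, P. Kurlberg and L. Rosenzweig, \emph{Poisson distribution for gaps between sums of two squares and level spacings for toral point scatterers}, Commun. Number Theory Phys. \textbf{11} (2017), 837--877.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de cribro}, Amer. Math. Soc. Colloq. Publ. 57, 2010.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{KK1} N. Kimmel and V. Kuperberg, \emph{Consecutive runs of sums of two squares}, J. Number Theory \textbf{264} (2024); arXiv:2306.12855.

\bibitem{KK2} N. Kimmel and V. Kuperberg, \emph{Positive density for consecutive runs of sums of two squares}, J. Inst. Math. Jussieu \textbf{24} (2025), 1995--2046; arXiv:2406.04174.

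\bibitem{Landau} E. Landau, \emph{\"Uber die Einteilung der positiven ganzen Zahlen in vier Klassen nach der Mindestzahl der zu ihrer additiven Zusammensetzung erforderlichen Quadrate}, Arch. Math. Phys. (3) \textbf{13} (1908), 305--312.

\bibitem{LOS} R. J. Lemke Oliver and K. Soundararajan, \emph{Unexpected biases in the distribution of consecutive primes}, Proc. Natl. Acad. Sci. USA \textbf{113} (2016), E4446--E4454.

\bibitem{MaySquares} J. Maynard, \emph{Sums of two squares in short intervals}, in: Analytic number theory, Springer, 2015, 253--273; arXiv:1910.13384.

\bibitem{MayDense} J. Maynard, \emph{Dense clusters of primes in subsets}, Compos. Math. \textbf{152} (2016), 1517--1554.

\bibitem{McGrath} O. McGrath, \emph{A variation of the prime $k$-tuples conjecture with applications to quantum limits}, Math. Ann. \textbf{384} (2022); arXiv:2008.11119.

\bibitem{Merikoski} J. Merikoski, \emph{Limit points of normalized prime gaps}, J. Lond. Math. Soc. (2) \textbf{102} (2020), 99--124.

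\bibitem{Pintz} J. Pintz, \emph{A note on the distribution of normalized prime gaps}, Acta Arith. \textbf{184} (2018), 413--418.

\bibitem{Rieger} G. J. Rieger, \emph{Aufeinanderfolgende Zahlen als Summen von zwei Quadraten}, Indag. Math. \textbf{27} (1965), 208--220.

\bibitem{Shiu} D. K. L. Shiu, \emph{Strings of congruent primes}, J. London Math. Soc. (2) \textbf{61} (2000), 359--373.

\end{thebibliography}

\end{document}
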